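# Robust Factorization of Tensor Graphs with Linear Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brakensiek and Davies showed how to approximately factor a graph obtained from $K_3\times G$ by deleting a small fraction of the edges at every vertex. They left open what can be done when only the total number of deletions is bounded, when edges are also inserted, and when $K_3$ is replaced by another graph.

We treat all three extensions with one algorithm. Fix a connected non-bipartite graph $F$ in which no neighborhood contains another. Let $H$ arise from $F\times G$ by any $k$ deletions and color-respecting insertions. We construct in polynomial time a spanning subgraph $\widetilde H\cong F\times\widetilde G$ of $H$ that omits only $O_F(k)$ edges. Nothing is assumed about $G$, about $k$, or about where the errors lie. For $F=K_3$, the running time also improves from $O(n^6)$ to $O(n^5\log n)$. On the negative side, we show that it is NP-hard to make the error small at every vertex, even in the original model. Under the Unique Games Conjecture, unrestricted insertions cannot be tolerated either.

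## 1 Introduction

Factoring a graph into smaller graphs is a classical algorithmic problem. The *tensor product* $F\times G$ has vertex set $V(F)\times V(G)$, and it joins $(i,g)$ to $(j,h)$ when $ij\in E(F)$ and $gh\in E(G)$. Graphs are simple and loopless unless we say otherwise. Imrich [Imr98] showed that connected non-bipartite graphs can be factored in polynomial time. His algorithm compares neighborhoods exactly, so one missing edge can defeat it.

Motivated by 3-coloring, Brakensiek and Davies [BD24] gave a factoring algorithm that tolerates noise. Say that $H$ is *$\epsilon$-near* a product if it arises from that product by deleting at most an $\epsilon$ fraction of the edges at each vertex. Their main theorem concerns a graph $H$ that is $\epsilon$-near $K_3\times G$, where $G$ has $n$ vertices and $\epsilon=\Omega(|V(H)|/|E(H)|)$. It constructs, in time $O(n^6)$, a graph $\widetilde H\cong K_3\times\widetilde G$ on $V(H)$ with
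$$|E(H)\triangle E(\widetilde H)|=O(\epsilon|E(H)|).$$

Their method needs every vertex to keep almost all of its neighborhood. They point out that it fails if the adversary may concentrate the deletions, which leaves the following question.

*Can a tensor graph be approximately factored when only the total number of errors is bounded?*

Their theorem also assumes a bound at each vertex but delivers a bound only on the total. They ask whether this loss can be avoided.

*If the noise is small at every vertex, can the reconstruction error be made small at every vertex?*

We show that the answer to the first question is yes, and that the answer to the second is no unless P = NP.

### 1.1 Problem and theorem statements

Write $\Gamma_F(i)$ for the neighborhood of $i$ in $F$. A graph $F$ is *stiff* if $\Gamma_F(i)\subseteq\Gamma_F(j)$ implies $i=j$. We call $F$ *admissible* if it is stiff, connected and non-bipartite.

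Every connected core on at least three vertices is admissible, where a *core* is a graph whose endomorphisms are all automorphisms. Indeed, if $\Gamma_F(i)\subseteq\Gamma_F(j)$, then moving $i$ onto $j$ is an endomorphism. This covers the cliques on at least three vertices and the odd cycles. Every connected non-bipartite regular graph with distinct neighborhoods is admissible as well.

The *color* of a vertex $(i,g)$ is $i$. A graph $H$ on $V(F)\times V(G)$ is a *$k$-perturbation* of $F\times G$ if

1. $|E(H)\triangle E(F\times G)|\le k$, and
2. the colors of the two ends of each edge of $H$ are adjacent in $F$.

The second condition is automatic if edges are only deleted. An algorithm is given $H$ as an unlabeled graph, and it is not told $k$.

**Theorem 1.1.** *Fix an admissible graph $F$ on $f$ vertices. There are a constant $C_F=O(f|E(F)|^2)$ and a deterministic algorithm with the following guarantee. Given a $k$-perturbation $H$ of $F\times G$, where $G$ is any graph on $n$ vertices, it constructs in time $O(n^{f+2}\log n)$ a spanning subgraph $\widetilde H$ of $H$ and an isomorphism $\widetilde H\cong F\times\widetilde G$ such that*
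$$|E(H)\setminus E(\widetilde H)|\le C_F\,k .$$
*For $F=K_3$ one can take $C_F=509$.*

The linear dependence on $k$ is optimal in order, since $H$ can be at distance $\Omega(k)$ from every such product. An $\epsilon$-near graph has $k\le\frac{\epsilon}{1-\epsilon}|E(H)|$. We therefore obtain the main theorem of [BD24] with a faster algorithm and without the lower bound on $\epsilon$.

**Corollary 1.2.** *Let $0\le\epsilon<1$ and let $H$ be $\epsilon$-near $K_3\times G$. In time $O(n^5\log n)$ one can construct $\widetilde H\cong K_3\times\widetilde G$ on $V(H)$ with $|E(H)\triangle E(\widetilde H)|\le\frac{509\,\epsilon}{1-\epsilon}|E(H)|$.*

Two hardness results limit how far Theorem 1.1 can be strengthened. A *triangle tensor* is a graph isomorphic to $K_3\times\widetilde G$ for some $\widetilde G$.

**Theorem 1.3.** *For every $\epsilon>0$, it is NP-hard to distinguish the following cases.*

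- *$H$ is $\epsilon$-near a triangle tensor.*
- *For every triangle tensor $\widetilde H$ on $V(H)$, some vertex $v$ has $|\Gamma_H(v)\triangle\Gamma_{\widetilde H}(v)|>|\Gamma_H(v)|/100$.*

**Theorem 1.4.** *Assume the Unique Games Conjecture. There is an absolute constant $\delta>0$ such that, for every $\epsilon>0$, it is NP-hard to distinguish the following cases.*

- *$H$ becomes a triangle tensor after at most $\epsilon|E(H)|$ edges are deleted.*
- *Every triangle tensor $\widetilde H$ on $V(H)$ has $|E(H)\triangle E(\widetilde H)|>\delta|E(H)|$.*

Theorem 1.4 shows that the second condition in the definition of a perturbation cannot be dropped. A proof of the Unique Games Conjecture has recently been announced [Ope26], and it would make this theorem unconditional.

### 1.2 Related work

**Robust tensor factoring.** The closest work is [BD24], and we know of no later improvement to its main theorem. Its concluding section proposes the total-deletion model, color-respecting insertions, and cores in place of $K_3$. Theorem 1.1 achieves the total-error reconstruction goal in these settings, for connected cores on at least three vertices. That section also asks about a per-vertex goal, and about NP-hardness for some reconstruction metric. Theorem 1.3 answers both questions.

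**Graph factoring algorithms.** The book [HIK11] surveys exact factoring and approximate Cartesian and strong products. Calderoni, Margara and Marzolla [CMM20] showed that testing tensor primality of general graphs is at least as hard as graph isomorphism. They also proposed a factoring heuristic [CMM21].

**Techniques from earlier work.** From [BD24] we take the ideas of propagating colors through compatible tuples and of matching color classes by common neighbors. The graph of all tuples is the classical exponential graph. Both it and stiffness are standard in the theory of graph homomorphisms [HN04]. Our merging step is modeled on expansion moves [BVZ01] and fusion moves [LRRB10] from computer vision. Counting evicted edges twice is a device familiar from streaming matching [FKMSZ05].

Our reductions use tensor powers of $K_3$, as in [DMR09, BD24], and pad with equality constraints, as in [BD24]. The proof of Lemma 4.2 adapts Nisan's argument that bounds certificate size by sensitivity and block sensitivity [Nis91].

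### 1.3 Technical overview

#### 1.3.1 Reconstruction algorithm

**Tuple components.** We do not test whether a tuple looks like a fiber $V(F)\times\{g\}$, since damaged vertices can fool such a test. We compute the components of the compatibility graph on all tuples. By stiffness, a component that contains a fiber assigns the correct color to every vertex it touches. The fibers in such a component form its *region*. The regions partition $V(H)$, and only $O(k)$ edges run between them. The algorithm cannot identify the regions, and a component may touch many vertices outside its own region.

**Matching.** In each component we join the color classes by maximum-weight matchings. An exchange argument shows that these matchings are accurate inside the unknown region, whatever they do elsewhere. Each component thus yields a product subgraph of $H$, which we call its candidate.

**Merging.** We maintain one product subgraph and repeatedly replace part of it by part of a candidate. A minimum cut finds the best replacement. One available replacement installs a candidate on exactly its region. Comparing with this replacement shows that each pass through the candidates halves the error in excess of $C_Fk$.

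#### 1.3.2 Hardness

A power $K_3^L$ factors along each coordinate in $L$, so a factorization selects a label from the list $L$. We give each list a large gadget that forces such a selection. Vertices of small degree then compare the selections made for overlapping lists. Label Cover shows that it is hard to pass every comparison.

### 1.4 Paper outline

Section 2 sets up notation, and Section 3 proves Theorem 1.1. Section 4 proves Theorems 1.3 and 1.4. Section 5 lists open questions.

## 2 Algorithm Preliminaries

### 2.1 Important definitions and propositions

In Sections 2 and 3, $F$ is an admissible graph on $[f]$, $r=2|E(F)|$, and $H$ is a $k$-perturbation of $F\times G$ for an integer $k$. Constants in running times may depend on $F$. For any graph $B$, put $I_B(u,v)=\Gamma_B(u)\cap\Gamma_B(v)$.

Each edge of $G$ gives $r$ edges of $F\times G$. Let $G_0$ be the spanning subgraph of $G$ whose edges have all $r$ of these present in $H$. Then $F\times G_0\subseteq H$. We call the edges of
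$$X=E(H)\setminus E(F\times G_0)$$
*stray*.

**Proposition 2.1.** *We have $|X|\le(r-1)k$. At most $2k$ stray edges run between any two color classes.*

*Proof.* Suppose $k_1$ edges were deleted and $k_2$ were inserted. Each stray edge was inserted or lies above one of the at most $k_1$ edges in $E(G)\setminus E(G_0)$. Above such an edge, $H$ has at most $r-1$ product edges, and at most two of them join a given pair of colors. The two counts are therefore at most $(r-1)k_1+k_2$ and $2k_1+k_2$. ∎

**Definition 2.2.** A *tuple* is any $T=(T_1,\dots,T_f)\in V(H)^f$. Tuples $T,T'$ are *compatible* if $T_iT'_j\in E(H)$ for every ordered pair $(i,j)$ with $ij\in E(F)$. The *core tuple* of $g\in V(G)$ is $T^g=((1,g),\dots,(f,g))$.

**Definition 2.3.** A *block* is an unordered pair $\{T,T'\}$ of compatible tuples whose $2f$ entries are distinct. It *covers* the $r$ edges $T_iT'_j$ above. A *packing* is a set of blocks in which any two of the tuples that occur are equal or vertex-disjoint. The *error* of a packing is the number of edges of $H$ that it does not cover.

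Since $F$ is connected and non-bipartite, any two of its vertices are joined by walks of both parities. Hence the edges covered by a block, which form a copy of $F\times K_2$, make up a connected graph.

**Proposition 2.4.** *The blocks of a packing are edge-disjoint. The edges they cover form a spanning subgraph of $H$ isomorphic to $F\times\widetilde G$ for some $\widetilde G$.*

*Proof.* A covered edge determines the two tuples containing its ends, and so it determines its block. Since $f$ divides $|V(H)|$, the unused vertices can be split into further tuples. Let $\widetilde G$ have all these tuples as vertices and the blocks as edges. Then $(i,T)\mapsto T_i$ is the required isomorphism. ∎

Our task is thus to find a packing with error at most $C_Fk$.

### 2.2 Important graphs

**The tuple graph, $H^F$.** Its vertices are all tuples, and its edges join compatible tuples. It may have loops. For a connected component $Y$ of $H^F$, put
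$$V_i^Y=\{T_i:T\in Y\},\qquad U_Y=\bigcup_{i\in[f]}V_i^Y .$$

We call $Y$ a *core component* if it contains a core tuple. In that case put
$$W_Y=\{g:T^g\in Y\},\qquad S_Y=[f]\times W_Y,$$
and call $S_Y$ the *region* of $Y$. The regions partition $V(H)$. If $gh\in E(G_0)$, then $T^g$ and $T^h$ are compatible. Consequently, **every edge of $H$ between two different regions is stray**. Core components and regions appear only in the analysis.

**The color tree.** Join two distinct colors if they have a common neighbor in $F$. The resulting graph is connected, because any two colors are joined by an even walk in $F$. Fix a breadth-first spanning tree of it, rooted at color $1$, and let $\ell(i)$ be the depth of $i$. Define
$$\lambda=\sum_{ij\in E(F)}\bigl(\ell(i)+\ell(j)\bigr),\qquad C_F=(4r+1)(r-1)+16r\lambda .$$
We have $\lambda\le rf$, so $C_F=O(f|E(F)|^2)$. For $K_3$ we have $r=6$ and $\lambda=4$, which gives $C_F=509$.

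## 3 Algorithmic Results

### 3.1 Properties of $H^F$, the graph of tuples

The first lemma extends the observation in [BD24] that compatibility propagates a correct coloring. It is our only use of stiffness.

**Lemma 3.1.** *If $Y$ is a core component, then for every color $i$,*
$$\{i\}\times W_Y\subseteq V_i^Y\subseteq\{i\}\times V(G).$$

*Proof.* The first inclusion holds by definition. For the second, call a tuple $T$ faithful if each $T_i$ has color $i$. Core tuples are faithful, so it suffices to show that a tuple $T'$ compatible with a faithful $T$ is faithful.

Let $j'$ be the color of $T'_j$. For each $i\in\Gamma_F(j)$ we have $T_iT'_j\in E(H)$, and hence $ij'\in E(F)$. Thus $\Gamma_F(j)\subseteq\Gamma_F(j')$, and stiffness gives $j'=j$. ∎

**Lemma 3.2.** *The components of $H^F$ can be computed in time $O(n^{f+2})$. Moreover, $\sum_Y(n^2+|U_Y|^3)=O(n^{f+2})$.*

*Proof.* The neighbors of a tuple $T$ form the product set $\prod_j B_j(T)$, where
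$$B_j(T)=\bigcap_{i\in\Gamma_F(j)}\Gamma_H(T_i).$$
In time $O(n)$ we can therefore find a neighbor of a tuple if it has one, or test whether two tuples have a common neighbor.

Build an auxiliary graph on the tuples as follows. Join each non-isolated tuple to one of its neighbors. Also join any two tuples that differ in one coordinate and have a common neighbor. This takes $O(n^{f+1})$ tests.

Every auxiliary edge lies within a component of $H^F$. Conversely, we can pass from the chosen neighbor of $T$ to any other neighbor of $T$ by changing one coordinate at a time, while staying in $\prod_jB_j(T)$. So the two graphs have the same components.

The final claim follows from $1\le|U_Y|\le fn$ and $\sum_Y|U_Y|\le f(fn)^f$. ∎

### 3.2 Core Factoring Algorithm

We run the following procedure on every component, whether or not it is core.

**Algorithm 1 (Core Factoring Algorithm).**

*Input:* a component $Y$ of $H^F$. *Output:* a packing $\mathcal P_Y$.

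1. If the sets $V_i^Y$ are not pairwise disjoint, return the empty packing.
2. For each color $j\ne1$, with parent $i$ in the color tree, compute a maximum-weight matching $M_j^Y$ between $V_i^Y$ and $V_j^Y$. The pair $(u,v)$ has weight $|I_H(u,v)|$.
3. For each $u\in V_1^Y$, set $T_1=u$ and descend the tree, letting $T_j$ be the partner of $T_i$ in $M_j^Y$. Keep $T$ if all its entries are defined.
4. Return all pairs of distinct kept tuples that are compatible.

The kept tuples have distinct entries and are pairwise disjoint, so $\mathcal P_Y$ is a packing. The weights are computed once, in time $O(n^3)$. After that, the Hungarian method gives a running time of $O(|U_Y|^3)$.

For a core component $Y$, let $\mathcal P_Y^\circ$ be the set of blocks of $\mathcal P_Y$ whose vertices all lie in $S_Y$.

**Lemma 3.3 (Core Factoring Lemma).**
$$\sum_{Y\text{ core}}|\mathcal P_Y^\circ|\ \ge\ |E(G_0)|-8\lambda k .$$

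We first analyze a single tree edge. Let $j$ be a color with parent $i$. Define a partial injection $\sigma_j$ of $V(G)$ by setting $\sigma_j(g)=g'$ when $g$ and $g'$ lie in the same set $W_Y$ and $M_j^Y$ matches $(i,g)$ to $(j,g')$. An *arc* is an ordered pair $(g,h)$ with $gh\in E(G_0)$.

**Proposition 3.4.** *For all but at most $8k$ arcs $(g,h)$, the value $\sigma_j(g)$ is defined and $(\sigma_j(g),h)$ is an arc.*

*Proof.* Let $J=I_F(i,j)$ and $\mu=|J|\ge1$. Since $F$ is loopless, $J$ contains neither $i$ nor $j$.

Fix a core component $Y$, and let $M$ be the set of pairs in $M_j^Y$ with at least one end in $S_Y$. Replacing $M$ by the pairs $((i,g),(j,g))$, for $g\in W_Y$, gives another matching between $V_i^Y$ and $V_j^Y$. By optimality,
$$\operatorname{weight}(M)\ \ge\ \mu\sum_{g\in W_Y}|\Gamma_{G_0}(g)|. \tag{3.1}$$

The weight of $M$ counts the paths $u,z,v$ in $H$ with $(u,v)\in M$. By Lemma 3.1, $u$ has color $i$ and $v$ has color $j$, so the color of $z$ lies in $J$. These paths are edge-disjoint. Indeed, each of their edges has exactly one end with color in $\{i,j\}$. That end determines the matched pair, and the other end is $z$.

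A path with no stray edge stays in one region, which must be $S_Y$. There are exactly
$$\mu\sum_{g\in W_Y\cap\operatorname{dom}\sigma_j}|I_{G_0}(g,\sigma_j(g))|$$
such paths.

Traverse any other path from an end that lies in $S_Y$. The first stray edge encountered has an end in $S_Y$. So there are at most $x_Y$ of these paths, where $x_Y$ counts the stray edges that meet $S_Y$ and join a color in $\{i,j\}$ to a color in $J$.

Together with (3.1), this gives
$$\sum_{g\in W_Y}|\Gamma_{G_0}(g)|-\sum_{g\in W_Y\cap\operatorname{dom}\sigma_j}|I_{G_0}(g,\sigma_j(g))|\ \le\ \frac{x_Y}{\mu}.$$
The left side is the number of exceptional arcs $(g,h)$ with $g\in W_Y$.

There are $2\mu$ relevant pairs of colors. Each carries at most $2k$ stray edges by Proposition 2.1, and each edge meets at most two regions. Hence $\sum_Yx_Y\le8\mu k$. ∎

*Proof of Lemma 3.3.* Consider the maps
$$(g,h)\mapsto(\sigma_j(g),h)\qquad\text{and}\qquad(g,h)\mapsto(g,\sigma_j(h)),$$
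each defined on an arc only when the result is again an arc. They are partial injections of the set of arcs. By Proposition 3.4 and symmetry, each is undefined on at most $8k$ arcs. By injectivity, a composition of $t$ such maps is undefined on at most $8kt$ arcs.

Let $\tau_1$ be the identity, and let $\tau_j=\sigma_j\circ\tau_i$ when $i$ is the parent of $j$. Fix an edge $ij$ of $F$ with $i<j$. Apply the maps along the tree path from $1$ to $i$ in the first coordinate. Then apply those along the path from $1$ to $j$ in the second coordinate. This shows that $(\tau_i(g),\tau_j(h))$ is defined and is an arc for all but $8k(\ell(i)+\ell(j))$ arcs $(g,h)$.

Discard an edge of $G_0$ if either of its arcs is exceptional for some edge of $F$. At most $8\lambda k$ edges are discarded.

Let $gh$ be a remaining edge, with $g,h\in W_Y$. Since $F$ has no isolated vertex, all the values $\tau_i(g)$ and $\tau_i(h)$ are defined. The tuples
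$$\bigl((i,\tau_i(g))\bigr)_{i\in[f]}\qquad\text{and}\qquad\bigl((i,\tau_i(h))\bigr)_{i\in[f]}$$
are those that Algorithm 1 builds in $Y$ from $(1,g)$ and $(1,h)$. They lie in $S_Y$. They are compatible because neither arc of $gh$ is exceptional. So they form a block of $\mathcal P_Y^\circ$, and different edges $gh$ give different blocks. ∎

### 3.3 Merging the factorizations

Let $\mathcal Q$ be a packing. A *merge* of $\mathcal Q$ with $\mathcal P_Y$ is a union $\mathcal Q'\cup\mathcal P'$, where $\mathcal Q'\subseteq\mathcal Q$ and $\mathcal P'\subseteq\mathcal P_Y$ use disjoint sets of vertices. Every merge is a packing.

An edge is *gained* if the merge covers it and $\mathcal Q$ does not. It is *lost* if $\mathcal Q$ covers it and the merge does not. A merge that gains $a$ edges and loses $b$ edges has *score* $a-2b$. The merge $\mathcal Q$ itself has score $0$.

**Lemma 3.5.** *A merge of maximum score can be found in time $O(n^2+|U_Y|^3)$.*

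*Proof.* Give an edge of $H$ weight $2$ if $\mathcal Q$ covers it, and weight $1$ otherwise. Let $w(T,T')$ be the total weight of the edges of a block. The score of a merge is the total weight of its blocks minus $2r|\mathcal Q|$.

For each tuple $T$ of $\mathcal P_Y$, introduce a Boolean variable $y_T$, equal to $1$ if $T$ is taken. For each tuple $T$ of $\mathcal Q$, introduce a Boolean variable $z_T$, equal to $1$ if $T$ is dropped. Weights are positive, so we may use every block whose two tuples are both available. We must therefore minimize
$$\sum_{\{T,T'\}\in\mathcal Q}w(T,T')\max(z_T,z_{T'})\;-\sum_{\{T,T'\}\in\mathcal P_Y}w(T,T')\min(y_T,y_{T'}),$$
subject to $y_T\le z_{T'}$ whenever $T$ and $T'$ share a vertex. We may fix $z_T=0$ when $T$ avoids $U_Y$. This leaves $O(|U_Y|)$ variables.

We have $2\max(s,t)=|s-t|+s+t$ and $-2\min(s,t)=|s-t|-s-t$. So the objective is a linear function plus a nonnegative combination of terms $|s-t|$. Up to an additive constant, this is the cut function of a network with a source, a sink and one node per variable [PR75]. Each constraint becomes an arc of infinite capacity. Building the network takes time $O(n^2)$, and finding a minimum cut takes time $O(|U_Y|^3)$. ∎

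A *sweep* visits each component $Y$ once, in any order. At $Y$ it replaces the current packing by a merge with $\mathcal P_Y$ of maximum score.

**Lemma 3.6.** *If a sweep begins with error $e_0$ and ends with error $e_1$, then $2e_1\le e_0+C_Fk$.*

*Proof.* Let $c\le|X|$ be the number of edges of $H$ between different regions. For a core component $Y$, define:

- $c_Y$, the number of edges of $H$ with exactly one end in $S_Y$;
- $d_Y$, the number of edges of $H[S_Y]$ not covered by $\mathcal P_Y^\circ$;
- $u_Y$, the number of edges of $H[S_Y]$ that are uncovered just before the sweep visits $Y$.

All sums below run over core components. We have $\sum c_Y=2c$. Since $|E(H)|=r|E(G_0)|+|X|$, Lemma 3.3 gives
$$\sum d_Y=|E(H)|-c-r\sum|\mathcal P_Y^\circ|\ \le\ |X|-c+8r\lambda k. \tag{3.2}$$

When the sweep visits a core component $Y$, one available merge drops every current block that meets $S_Y$ and adds $\mathcal P_Y^\circ$. Suppose this merge gains $a$ edges, loses $b_1$ edges of $H[S_Y]$, and loses $b_2$ other edges. All gained edges lie in $H[S_Y]$, and afterwards exactly $d_Y$ edges of $H[S_Y]$ are uncovered. Thus
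$$a-b_1=u_Y-d_Y\qquad\text{and}\qquad b_1\le d_Y.$$

A dropped block that contributes to $b_2$ has vertices both inside and outside $S_Y$. It is connected, so it covers an edge leaving $S_Y$. Blocks are edge-disjoint, and therefore $b_2\le rc_Y$. This merge consequently has score at least $u_Y-2d_Y-2rc_Y$.

The merge that is chosen at $Y$ scores at least as much, and every merge in the sweep has nonnegative score. Let $A$ and $B$ be the total numbers of gains and losses during the sweep, counted with multiplicity. Then
$$A-2B\ \ge\ \sum u_Y-2\sum d_Y-4rc. \tag{3.3}$$

Consider an edge of $H[S_Y]$ that is uncovered at the end of the sweep. Either it was uncovered just before the visit to $Y$, or it was lost at that visit or later. Hence
$$e_1\ \le\ c+\sum u_Y+B. \tag{3.4}$$

Combining (3.3) and (3.4) with $A-B=e_0-e_1$, and then using (3.2), we get
$$
\begin{aligned}
2e_1&\le e_0+2\sum d_Y+(4r+1)c\\
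&\le e_0+2|X|+(4r-1)c+16r\lambda k\\
&\le e_0+(4r+1)|X|+16r\lambda k .
\end{aligned}
$$
By Proposition 2.1, this is at most $e_0+C_Fk$. ∎

### 3.4 Proof of Theorem 1.1

**Algorithm 2 (Main Algorithm).**

*Input:* the graph $H$. *Output:* a spanning subgraph $\widetilde H\cong F\times\widetilde G$.

1. Compute the components of $H^F$, and run Algorithm 1 on each.
2. Starting from the empty packing, perform $t=\lceil\log_2(|E(H)|+1)\rceil$ sweeps.
3. Return the product given by Proposition 2.4.

*Proof of Theorem 1.1.* The initial error is $|E(H)|$. Lemma 3.6 says that each sweep satisfies $e_1-C_Fk\le(e_0-C_Fk)/2$. The final error is therefore at most
$$C_Fk+2^{-t}|E(H)|<C_Fk+1.$$
It is an integer, so it is at most $C_Fk$.

By Lemma 3.2, Step 1 takes time $O(n^{f+2})$. By Lemmas 3.2 and 3.5, so does each of the $O(\log n)$ sweeps. ∎

### 3.5 Extensions

**Coloring when $G$ is an expander.** The coloring theorem of [BD24] also extends to every admissible $F$, with an expansion constant that depends on $F$. Let $H$ be $\epsilon$-near $F\times G$. Suppose every nontrivial cut $(S,\bar S)$ of $G$ has more than $r\epsilon\min(\operatorname{vol}S,\operatorname{vol}\bar S)$ edges, where $\operatorname{vol}$ is the sum of the degrees.

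At most $r\epsilon|\Gamma_G(g)|$ edges were deleted at the vertices of $T^g$. So $g$ loses at most an $r\epsilon$ fraction of its edges in passing to $G_0$, and $G_0$ is connected. By Lemma 3.1, a single component of $H^F$ then colors all of $H$ correctly. Trying every component finds a homomorphism $H\to F$ in time $O(n^{f+2})$.

**The case $F=K_2$.** Theorem 1.1 for $K_2$, even with $k=0$, would put graph isomorphism in P (compare [CMM20]). A non-bipartite component of $G$ gives one component of $K_2\times G$, with sides of equal size. A bipartite component gives two copies of itself. So if $B,B'$ are connected bipartite graphs, each with sides of unequal size, then $B\sqcup B'$ has the form $K_2\times G$ exactly when $B\cong B'$. Testing isomorphism of such graphs is as hard as the general problem.

## 4 Hardness

We prove Theorem 1.3 through an intermediate problem about lists. Section 4.5 reuses the main gadget to prove Theorem 1.4.

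### 4.1 Choosing from lists

A *Label Cover* instance consists of a bipartite graph $(U,W,E)$, alphabets $\Sigma_U$ and $\Sigma_W$, and a surjection $\pi_{uw}:\Sigma_U\to\Sigma_W$ for each edge $uw$. A labeling satisfies $uw$ if $\pi_{uw}$ sends the label of $u$ to the label of $w$.

**Theorem 4.1** ([ALMSS98, Raz98, Fei98])**.** *For every $\gamma>0$ there is an $R$ with the following property. For Label Cover instances with all degrees in $[1,R]$ and both alphabet sizes in $[2,R]$, it is NP-hard to distinguish instances in which all edges can be satisfied from instances in which at most a $\gamma$ fraction can be.*

Let $\mathcal L$ be a family of finite sets, which we call *lists* of *labels*. We call $\mathcal L$ *satisfiable* if some labels can be declared *true* so that each list contains exactly one true label.

A *$d$-test of length $m\ge1$* is a sequence of lists $(L;L_1,\dots,L_m)$, with repeats allowed, such that each label of $L$ is absent from at most $m/d$ of the $L_s$. A *choice function* $p$ selects a label $p(L)\in L$ from each list. It *fails* the test if $p(L_s)\ne p(L)$ for every $s$.

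**Lemma 4.2.** *For every integer $d\ge2$ there is a $D$ such that, for families $\mathcal L$ with list sizes in $[2,D]$, it is NP-hard to distinguish the following cases.*

- *$\mathcal L$ is satisfiable.*
- *Every choice function fails some $d$-test of length at most $D$.*

*Proof.* Apply Theorem 4.1 with $\gamma=d^{-3}$, and put $D=\max(d,R^2)$.

For each $w\in W$ and each map $\phi:\Sigma_W\to\{w\}\cup\Gamma(w)$, we create a list $L_{w,\phi}$. Each $b\in\Sigma_W$ contributes to it as follows.

- If $\phi(b)=w$, then $b$ contributes the label $(w,b)$.
- If $\phi(b)=u\in\Gamma(w)$, then $b$ contributes every label $(u,a)$ with $\pi_{uw}(a)=b$.

There are $O(|W|)$ lists, and their sizes lie in $[2,R^2]$. The constant map $\phi\equiv u$ gives the list $L_u=\{u\}\times\Sigma_U$, which does not depend on $w$.

Suppose a labeling $\psi$ satisfies every edge. Declare the labels $(v,\psi(v))$ true, for $v\in U\cup W$. In $L_{w,\phi}$, the element $b=\psi(w)$ contributes exactly one true label, and no other $b$ contributes any. So $\mathcal L$ is satisfiable.

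Conversely, suppose $p$ fails no $d$-test of length at most $D$. Fix $w$, and let $\phi_0\equiv w$. The *support* of $\phi$ is $\{b:\phi(b)\ne w\}$. Call $\phi$ *deviant* if $p(L_{w,\phi})\ne p(L_{w,\phi_0})$. Call a deviant map *minimal* if resetting any one element of its support to $w$ makes it non-deviant. We make two observations.

1. A minimal deviant map $\phi$ has support of size less than $d$. Otherwise, form $d$ maps by resetting $d$ different elements, one in each. Their lists, preceded by $L_{w,\phi}$, form a $d$-test that $p$ fails.
2. No $d$ deviant maps have pairwise disjoint supports. Otherwise, their lists, preceded by $L_{w,\phi_0}$, form a $d$-test that $p$ fails.

Take a maximal family of minimal deviant maps with pairwise disjoint supports, and let $J_w$ be the union of these supports. Then $|J_w|<d^2$. Any deviant map can be reduced to a minimal one by resetting elements, so its support meets $J_w$. The maps $\phi\equiv u$ are deviant, so $J_w\neq\emptyset$.

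For an edge $uw$, let $\phi_{uw}$ equal $w$ on $J_w$ and $u$ elsewhere. Its support avoids $J_w$, so it is not deviant. Hence $p(L_{w,\phi_{uw}})$ has the form $(w,b)$ and differs from $p(L_u)$. It follows that
$$\bigl(L_u;\ (L_{w,\phi_{uw}})_{w\in\Gamma(u)}\bigr)$$
cannot be a $d$-test. So some label $(u,a_u)$ is absent from more than a $1/d$ fraction of these lists. Equivalently, $\pi_{uw}(a_u)\in J_w$ for more than a $1/d$ fraction of the neighbors $w$ of $u$.

Label each $u$ by $a_u$, and each $w$ by a random element of $J_w$. In expectation, this satisfies more than a $d^{-3}$ fraction of the edges. ∎

### 4.2 The tensor reduction

Fix an integer $d\ge\max(2,2/\epsilon)$, and take $D$ and $\mathcal L$ from Lemma 4.2. From now on, a *test* is a $d$-test of length at most $D$. The number $\Theta$ of tests is polynomial in $|\mathcal L|$, and it is positive because $(L;L)$ is a test. Put $N=100\,dD\,2^D\Theta$. The graph $H$ has two kinds of pieces.

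**Hubs.** The *hub* of a list $L$ has vertex set $[N]\times[3]^L$. We call $x$ the *word* of the vertex $(t,x)$, and we call $\{t\}\times[3]^L$ a *cloud*. Two vertices of the hub are adjacent when their words differ in every coordinate.

**Checkers.** Each test $(L;L_1,\dots,L_m)$ has a *checker*, which is a copy of $[3]^L$ with no internal edges. Set $L_{m+1}=\dots=L_{2m}=L$. For each $s\in[2m]$, reserve $2^{D-|L\cap L_s|}$ clouds in the hub of $L_s$. Our choice of $N$ allows us to reserve each cloud at most once overall. Join the checker vertex $x$ to a vertex with word $y$ in these clouds when
$$x_i\ne y_i\ \text{ on }L\cap L_s,\qquad x\equiv1\ \text{ on }L\setminus L_s,\qquad y\equiv2\ \text{ on }L_s\setminus L .$$
These edges form *bundle $s$* of the checker.

A checker vertex has either $0$ or $2^D$ edges in each bundle, and it has $2^D$ when $s>m$. Its degree therefore lies between $m2^D$ and $2m2^D$. A hub vertex has at most $2^D$ neighbors outside its hub.

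**Lemma 4.3 (Completeness).** *If $\mathcal L$ is satisfiable, then $H$ is $\epsilon$-near a triangle tensor.*

**Lemma 4.4 (Soundness).** *Suppose a triangle tensor $\widetilde H$ on $V(H)$ satisfies $|\Gamma_H(v)\triangle\Gamma_{\widetilde H}(v)|\le|\Gamma_H(v)|/100$ for every $v$. Then some choice function fails no test.*

*Proof of Theorem 1.3.* The graph $H$ can be built in polynomial time. Lemmas 4.3 and 4.4 carry the two cases of Lemma 4.2 to the two cases of the theorem. ∎

### 4.3 Completeness: Proof of Lemma 4.3

Each cloud and each checker is a copy of $[3]^L$ for some list $L$. Let $i$ be the true label of $L$. Color the word $x$ by $x_i$, and group the words of this copy into triples that agree outside coordinate $i$.

Let $G$ have these triples as vertices, with two triples adjacent if $H$ has an edge between them. No edge of $H$ lies within a triple, since $|L|\ge2$.

Consider a hub, or a bundle whose two lists have the same true label $i$. There, adjacency means that $x_i\ne y_i$ and that a condition on the other coordinates holds. So two triples that are joined by one such edge are joined by exactly the six edges of $K_3\times K_2$.

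Now consider a bundle whose lists $L$ and $L_s$ have different true labels. These labels lie in $L\setminus L_s$ and $L_s\setminus L$, respectively. Every edge of the bundle therefore joins a checker vertex of color $1$ to a hub vertex of color $2$. This proves that $H\subseteq K_3\times G$.

In such a bundle, only one vertex of each triple has any edges. The bundle thus contributes at most $2^D$ edges of $G$ at each triple, and at most $2^{D+1}$ missing product edges at each vertex.

By the definition of a test, a checker has at most $m/d$ such bundles, and its vertices have degree at least $m2^D$. A hub vertex is affected by at most one bundle and has degree at least $4N$. In both cases, the missing fraction is at most $2/d\le\epsilon$. ∎

### 4.4 Soundness: Proof of Lemma 4.4

Fix an isomorphism $\widetilde H\cong K_3\times\widetilde G$. It gives a coloring $\chi:V(H)\to[3]$ and a partition of $V(H)$ into *fibers* of size three. Two vertices of a fiber have the same degree in $\widetilde H$ and share exactly half of their $\widetilde H$-neighbors.

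For a vertex $v$ in the hub of $L$, let $A(v)$ be its $H$-neighborhood within the hub. It has size $q=N2^{|L|}$. If $v$ and $v'$ lie in the hub and their words are at Hamming distance $t$, then
$$|A(v)\cap A(v')|=2^{-t}q. \tag{4.1}$$
Call $v$ *accurate* if $|\Gamma_{\widetilde H}(v)\triangle A(v)|\le q/50$. Call a fiber *good* if it lies in one hub and its three vertices are accurate. The next claim holds for any triangle tensor $\widetilde H$ on $V(H)$.

**Claim 4.5.**

*(a) The words of a good fiber agree outside one coordinate $i$, and there is a permutation $\eta$ of $[3]$ such that $\chi(t,x)=\eta(x_i)$ on the fiber. We call $(i,\eta)$ the type of the fiber and of its vertices.*

*(b) Suppose two good fibers are adjacent in $\widetilde G$, and all six $\widetilde H$-edges between them are hub edges. Then they have the same type.*

*Proof.* Two vertices $v,v'$ of a good fiber share between $0.49q$ and $0.51q$ neighbors in $\widetilde H$. By accuracy, $0.45q\le|A(v)\cap A(v')|\le0.55q$. By (4.1), their words are at distance $1$. Three words that are pairwise at distance $1$ agree outside a single coordinate and take all three values there. This proves (a).

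For (b), let the first fiber have type $(i,\eta)$. The vertex of color $c$ in the second fiber is adjacent in the hub to the two vertices of the first fiber whose colors differ from $c$. Its $i$th coordinate must therefore be $\eta^{-1}(c)$. ∎

We now use the hypothesis of Lemma 4.4.

**Every fiber that meets a hub is good.** We have $q\ge800D2^D$. So each hub vertex $v$ satisfies
$$|\Gamma_{\widetilde H}(v)\triangle A(v)|\le\frac{q+2^D}{100}+2^D\le\frac q{50},$$
and is accurate.

Let $v'$ be another vertex in the fiber of $v$. It has at least $0.47q$ $\widetilde H$-neighbors in $A(v)$. Its degree in $\widetilde H$ is at most $1.02q$, so its degree in $H$ is at most $1.04q$. Hence it has at least $0.45q$ $H$-neighbors in the hub of $v$. A vertex outside this hub has at most $2D2^D$ neighbors in it, so $v'$ lies in the hub.

**Each hub has a single type.** At most $3q/50$ of the $\widetilde H$-edges at a good fiber are not hub edges. By Claim 4.5(b), all but at most $3q/50$ of its neighbors in $\widetilde G$ lie in the same hub and have the same type. Each neighboring fiber supplies two $\widetilde H$-neighbors of a vertex $v$ in the fiber. By accuracy, all but at most $7q/50$ vertices of $A(v)$ have the type of $v$.

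Suppose $v$ and $v'$ lie in one hub and their words are at distance at most $1$. By (4.1), $|A(v)\cap A(v')|\ge q/2>14q/50$, so $v$ and $v'$ have the same type. Changing one coordinate at a time, we see that the whole hub of $L$ has one type, which we denote by $(p(L),\eta_L)$. This defines a choice function $p$.

**The function $p$ fails no test.** Suppose it fails $(L;L_1,\dots,L_m)$, and put $i=p(L)$. For $c\in[3]$, let $x^c$ be the checker vertex with $c$ in coordinate $i$ and $1$ elsewhere. Monochromatic edges of $H$ are absent from $\widetilde H$. So each $x^c$ lies on at most $m2^D/50$ of them.

In the bundles $s>m$, the vertex $x^c$ has $m2^D/2$ neighbors of each color other than $\eta_L(c)$. Hence $\chi(x^c)=\eta_L(c)$, and the three vertices $x^c$ have distinct colors.

For at least $m/2$ indices $s\le m$, we have $i\in L_s$. In such a bundle, each $x^c$ has $2^D$ neighbors. Their colors are determined by coordinate $p(L_s)\ne i$. So the number of these neighbors that have a given color does not depend on $c$. The three vertices therefore lie on exactly $2^D$ monochromatic edges of this bundle in total.

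Summing over $s$ gives at least $m2^D/2$ monochromatic edges. This exceeds $3m2^D/50$, a contradiction. ∎

### 4.5 Unrestricted insertions: Proof of Theorem 1.4

A *unique game* is a loopless multigraph with a permutation $\pi_e$ of $[R]$ on each oriented edge $e=zz'$. A labeling $\psi$ satisfies $e$ if $\pi_e(\psi(z))=\psi(z')$. We use the Unique Games Conjecture [Kho02] in its standard regular form. It states that for every $\epsilon>0$ there is an $R\ge2$ for which the following is NP-hard: given a regular unique game, distinguish the case that a $1-\epsilon$ fraction of the edges can be satisfied from the case that at most half can be.

Given a $\rho$-regular game, put $N=200\rho$ and $q=N2^R$. Give each vertex $z$ a hub $\mathbb Z_N\times[3]^R$. Orient parallel edges alike, and give each edge $e$ a shift $s_e\in\mathbb Z_N$, with distinct shifts on parallel edges. For $e=zz'$, join $(t,x)$ in the hub of $z$ to $(t+s_e,y)$ in the hub of $z'$ whenever $x_i\ne y_{\pi_e(i)}$ for all $i$. Call these edges the *links* of $e$. Every vertex of the resulting graph $H$ has $q$ hub edges and $q/200$ links.

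**Completeness.** Suppose $\psi$ satisfies a $1-\epsilon$ fraction of the edges. Delete the links of the unsatisfied edges, which number at most $\epsilon|E(H)|$. Factor each hub along coordinate $\psi(z)$. As in Section 4.3, what remains is a triangle tensor.

**Soundness.** Suppose a triangle tensor $\widetilde H$, with coloring $\chi$, has $|E(H)\triangle E(\widetilde H)|\le\delta|E(H)|$. All constants implied below are absolute.

By Markov's inequality, only an $O(\delta)$ fraction of the vertices lie on more than $q/100$ edges of the symmetric difference. Consider a fiber that contains none of them. Its vertices are accurate. Any two of them share at least $0.49q$ neighbors in $\widetilde H$, so their sets $A(v)$ intersect, and they lie in one hub. The fiber is therefore good. So all but an $O(\delta)$ fraction of the vertices have a type.

Call a hub edge *bad* unless its ends have types and these types agree. By Claim 4.5(b), each bad edge falls under one of three cases:

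- it has an end without a type;
- it is absent from $\widetilde H$;
- it is one of the six $\widetilde H$-edges between two fibers, and another of these six is absent from $H$.

Each case accounts for $O(\delta|E(H)|)$ edges. Let $\beta_z$ be the fraction of edges in the hub of $z$ that are bad. The average of $\beta_z$ is then $O(\delta)$.

The normalized adjacency matrix of a hub has the simple eigenvalue $1$, and its other eigenvalues are $0$ and $(-1/2)^j$ for $1\le j\le R$. A vertex set of density $\mu$ therefore contains at most a $\mu^2+\frac14\mu(1-\mu)$ fraction of the hub edges. Let $\mu_z$ be the largest density of a type in the hub of $z$. Summing over types gives
$$1-\beta_z\le\tfrac14+\tfrac34\mu_z,\qquad\text{so}\qquad\mu_z\ge1-\tfrac43\beta_z .$$

Let $(i_z,\eta_z)$ be a type of density $\mu_z$, and color the entire hub of $z$ by $\chi'(t,x)=\eta_z(x_{i_z})$. Then $\chi'$ differs from $\chi$ on an $O(\delta)$ fraction of the vertices. Since $H$ is regular and $\chi$ properly colors $\widetilde H$, only an $O(\delta)$ fraction of the edges of $H$ are monochromatic under $\chi'$.

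Suppose the labeling $z\mapsto i_z$ violates an edge $zz'$. On a random link of that edge, $x_{i_z}$ and $y_{i_{z'}}$ are independent and uniform. So one third of its links are monochromatic. If at most half of the game's edges can be satisfied, then at least a $\frac12\cdot\frac13\cdot\frac1{201}$ fraction of the edges of $H$ are monochromatic under $\chi'$. This is a contradiction when $\delta$ is a sufficiently small absolute constant. ∎

## 5 Conclusions and Open Questions

For a fixed admissible factor, a tensor graph can be reconstructed with total error proportional to the total noise, provided that the noise respects colors. Theorems 1.3 and 1.4 show that this guarantee cannot be made per-vertex and that the restriction on the noise cannot be removed. Two directions remain open.

**Other factors.** Stiffness is used only in Lemma 3.1. When one neighborhood of $F$ contains another, compatible tuples no longer determine each other's colors.

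**Question 1.** For which non-stiff graphs $F$ does the conclusion of Theorem 1.1 hold?

**Large factors.** Our running time is exponential in $f$. In particular, we do not settle the question in [BD24] about products of two large expanders.

**Question 2.** Can error $O_F(k)$ be achieved in time $h(F)\,n^{O(1)}$ for some function $h$, with an exponent independent of $F$?
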